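\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\io}{\int_{\cO}}

\begin{document}
\title{\Large\bf A Short Proof of Well-Posedness for the\\ 2D Stochastic Chemotaxis-Navier-Stokes System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

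\noindent{\bf Abstract:}
We give a short proof of the two theorems of Zhai and Zhang on the 2D stochastic Chemotaxis-Navier-Stokes system: global existence and uniqueness of mild/variational solutions, and of weak solutions. We freeze the stochastic convolution and solve the resulting deterministic system by a contraction in space-time Lebesgue spaces. A Picard iteration then gives the weak solution on the original probability space. The mild solution is the same process, and its regularity comes from a linear lemma. The chemotactic sensitivity need not be constant in either theorem.

\tableofcontents

\section{Introduction}

This paper is concerned with the global solvability of the system
\begin{equation}\label{sys}
\begin{aligned}
& dn+u\cdot\nabla n\,dt=\delta\Delta n\,dt-\nabla\cdot(\chi(c)n\nabla c)\,dt,\\
& dc+u\cdot\nabla c\,dt=\mu\Delta c\,dt-k(c)n\,dt,\\
& du+(u\cdot\nabla)u\,dt+\nabla P\,dt=\nu\Delta u\,dt-n\nabla\phi\,dt+\sigma(u)\,dW_t,\\
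& \nabla\cdot u=0,
\end{aligned}
\end{equation}
in a smooth, bounded, convex domain $\cO\subset\mathbb{R}^2$. It models bacteria of density $n\ge0$ that swim towards, and consume, oxygen of concentration $c\ge0$ in a randomly forced fluid with velocity $u$ and pressure $P$. The constants $\delta,\mu,\nu$ are positive, $\chi$ is the sensitivity, $k$ the consumption rate, $\phi$ the gravitational potential, and $W$ a cylindrical Wiener process. With $\eta$ denoting the outer normal, we impose
\begin{equation}\label{bc}
\partial_\eta n=\partial_\eta c=0,\quad u=0\quad\text{on }\partial\cO,\qquad (n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{equation}

The model with $\sigma=0$ goes back to Tuval \emph{et al.} \cite{Tuval}. Its large-data theory rests on an entropy found by Duan, Lorz and Markowich \cite{DLM}. Liu and Lorz \cite{LL} used it to construct weak solutions in $\mathbb{R}^2$, and Winkler \cite{W12} to construct classical solutions in convex planar domains. Zhang and Zheng \cite{ZZheng} proved uniqueness in $\mathbb{R}^2$ for weak solutions with $n_0\in L^1\cap L^2$.

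The stochastic problem was solved by Zhai and Zhang \cite{ZZ}, by two separate constructions. Their mild solution comes from a truncated fixed point problem in $C^0\times W^{1,q}\times D(A^\alpha)$ and a chain of a priori estimates built on those of \cite{W12}. Their weak solution comes from approximation, tightness, the Skorokhod representation, a second uniqueness argument and the Yamada--Watanabe theorem. Hausenblas, Jidjou Moghomye and Razafimandimby \cite{HJR} added noise to the oxygen equation. They assume that $\chi$ is constant, that $n_0\in L^2$ and that a smallness condition holds, and they also use the Yamada--Watanabe theorem.

We obtain both theorems of \cite{ZZ} from one construction, which has three ingredients.
\begin{itemize}
\item[(i)] Solutions are sought with $n\in L^2$ and $\nabla c,u\in L^4$ in space-time, but are \emph{compared} with $n\in L^{8/5}$, $\nabla c\in L^{8/3}$ and $c\in L^8$. At these exponents H\"older's inequality handles every term. One estimate then gives local existence, uniqueness and Lipschitz dependence on the noise, directly for rough data.
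\item[(ii)] The singular weight $\chi/k$ in the entropy is replaced by $1/(k/\chi+\varepsilon)$, with a \emph{fixed} $\varepsilon>0$. The entropy computation is then legitimate for the rough solutions themselves, so the nonlinear system never has to be regularized.
\item[(iii)] The deterministic solution map turns \eqref{sys} into one locally Lipschitz equation for the stochastic convolution. No tightness or martingale solutions are needed.
\end{itemize}

Several of the underlying ideas are borrowed. Subtracting the noise is classical \cite{BT}. Space-time Lebesgue norms for the Navier--Stokes equations go back to \cite{FJR}, and scaling-invariant spaces were used for chemotaxis-fluid systems in \cite{KMS}. Contracting in a weak metric on a ball of a stronger norm is Kato's device \cite{Kato}. For $\chi=1$ and $k(c)=c$, the shift in (ii) is the substitution $\sqrt{c+\varepsilon}$ of Corr\^ea Vianna Filho and Guill\'en-Gonz\'alez \cite{CG,GC}, used with a fluid in \cite{BGP}. Step 2 of Proposition \ref{entropy} is a variant of \cite[Lemma 3.3]{W12}. The sublinear bound on the buoyancy force and the cut-off by a running norm both appear in \cite{ZZ}, and earlier in \cite{W12} and \cite{dBD} respectively. We use no result about chemotaxis from these papers. The only facts quoted are the standard linear ones, (F1)--(F4) below.

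Section 2 contains the hypotheses, the two theorems and the linear tools. Section 3 solves the system for a prescribed noise path. Weak solutions are treated in Section 4 and mild solutions in Section 5.

\section{Framework and Statement of the Main Results}

We write $\|\cdot\|_p$ for the norm of $L^p(\cO)$ and $\|\cdot\|_{p,I}$ for that of $L^p(I\times\cO)$. We abbreviate $Q_t=(0,t)\times\cO$ and $\|\cdot\|_{p,t}=\|\cdot\|_{p,(0,t)}$. Let $H$ be the closure in $L^2$ of the solenoidal fields in $C_c^\infty(\cO)$, $\cP$ the projection onto $H$, $A$ the Stokes operator and $V=D(A^{1/2})$. For $u\in H\cap L^4$ put $B(u)=\cP\nabla\cdot(u\otimes u)\in V^*$. The energy space is
\[
E_t=C([0,t];H)\cap L^2(0,t;V),\qquad \|u\|_{E_t}^2=\sup_{s\le t}\|u(s)\|_2^2+\int_0^t\|\nabla u\|_2^2\,ds .
\]
The process $W$ is cylindrical over a Hilbert space $U$, on a complete filtered probability space $(\Omega,\mathcal F,\mathcal F_t,\mathbb P)$, and $\cL^2_\beta$ denotes the Hilbert--Schmidt operators from $U$ to $D(A^\beta)$. With $e^{t\Delta}$ the Neumann heat semigroup, set
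\begin{align*}
\cD F(t)&=\int_0^te^{(t-s)\delta\Delta}\nabla\cdot F(s)\,ds, & \cG f(t)&=\int_0^te^{(t-s)\mu\Delta}f(s)\,ds,\\
\cS f(t)&=\int_0^te^{-(t-s)\nu A}f(s)\,ds, & \cW\Sigma(t)&=\int_0^te^{-(t-s)\nu A}\Sigma(s)\,dW_s .
\end{align*}
Here $e^{t\Delta}\nabla\cdot{}$ is the adjoint of $-\nabla e^{t\Delta}$. Throughout, $b=u+\chi(c)\nabla c$ is the drift of the cells.

Our hypotheses are the following.
\begin{itemize}
\item[({\bf H.1})] $\chi,k\in C^2([0,\infty))$, $\chi>0$, $k(0)=0$, $k>0$ on $(0,\infty)$, and $\phi\in C^2(\bar\cO)$.
\item[({\bf H.2})] The quotient $g=k/\chi$ satisfies $g'>0$ and $g''\le0$, and $(\chi k)'\ge0$, on $[0,\infty)$.
\item[({\bf H.3})] $\sigma:H\to\cL^2_0$ is Lipschitz.
\item[({\bf H.4})] For $\beta\in\{\frac12,\alpha\}$ and $u\in D(A^\beta)$, we have $\|\sigma(u)\|_{\cL^2_\beta}\le C(1+\|A^\beta u\|_2)$.
\end{itemize}

\begin{definition}\label{defmild}
A mild solution is a progressively measurable process $(n,c,u)$ in $C^0(\bar\cO)\times W^{1,q}(\cO)\times D(A^\alpha)$, with locally bounded paths and $n,c\ge0$, such that a.s.
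\begin{equation}\label{mild}
\begin{aligned}
n&=e^{t\delta\Delta}n_0-\cD(nb),\\
c&=e^{t\mu\Delta}c_0-\cG\big(u\cdot\nabla c+k(c)n\big),\\
u&=e^{-t\nu A}u_0+z-\cS\big(B(u)+\cP(n\nabla\phi)\big),
\end{aligned}
\end{equation}
where $z=\cW\sigma(u)$.
\end{definition}

For such a process $nb\in L^2(Q_T)$. Hence $n\in L^2(0,T;H^1)$, and a mild solution is also a variational one.

\begin{theorem}\label{thmmild}
Let $2<q<\infty$ and $\frac12<\alpha<1$, and assume {\bf (H.1)--(H.4)}. If $0\le n_0\in C^0(\bar\cO)$, $0\le c_0\in W^{1,q}(\cO)$ and $u_0\in D(A^\alpha)$, then \eqref{sys}--\eqref{bc} has a unique global mild/variational solution. Its paths are continuous in $C^0(\bar\cO)\times W^{1,q}(\cO)\times D(A^\alpha)$.
\end{theorem}

\begin{definition}\label{defweak}
A weak solution is a progressively measurable process $(n,c,u)$ with $n,c\ge0$ such that, for every $T>0$, the following hold a.s.
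\begin{itemize}
\item[(1)] $n\ln n\in L^\infty(0,T;L^1)$, $\nabla\sqrt n\in L^2(Q_T)$, $c\in L^\infty(0,T;L^\infty\cap H^1)\cap L^2(0,T;H^2)$ and $u\in E_T$.
\item[(2)] For all $\psi\in C^\infty(\bar Q_T)$ with $\partial_\eta\psi=0$ and $\psi(T)=0$,
\begin{align*}
-\io n_0\psi(0)&=\int_0^T\!\!\io n\,(\partial_t\psi+\delta\Delta\psi+b\cdot\nabla\psi),\\
-\io c_0\psi(0)&=\int_0^T\!\!\io \big[c\,(\partial_t\psi+\mu\Delta\psi+u\cdot\nabla\psi)-k(c)n\psi\big].
\end{align*}
\item[(3)] For all $t\le T$, in $V^*$,
\[
u(t)=u_0-\int_0^t\big(\nu Au+B(u)+\cP(n\nabla\phi)\big)\,ds+\int_0^t\sigma(u)\,dW_s .
\]
\end{itemize}
\end{definition}

As usual, we identify functions that agree almost everywhere in $Q_T$.

\begin{theorem}\label{thmweak}
Assume {\bf (H.1)--(H.3)} and
\begin{equation}\label{data}
n_0\ge0,\quad n_0\ln n_0\in L^1(\cO),\qquad 0\le c_0\in L^\infty(\cO)\cap H^1(\cO),\qquad u_0\in H .
\end{equation}
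Then \eqref{sys}--\eqref{bc} has a unique global weak solution.
\end{theorem}

\begin{Rem}\rm
These statements contain Theorems 2.1 and 2.2 of \cite{ZZ}; we refer to the arXiv version. The first theorem there also assumes strictly positive $n_0,c_0$ and Lipschitz bounds in {\bf (H.4)}. In the second, conditions (A)--(C) imply {\bf (H.1)--(H.3)} and \eqref{data}, and $\chi$ is assumed constant. Its proof uses $\|n_0\|_2$ (see Lemma 4.3 there), which is not needed here.

Our definitions spell out two points on which the uniqueness proofs in \cite{ZZ} rely. Mild solutions have locally bounded paths, and weak solutions obey \eqref{bc}. The identities (2) are printed in \cite{ZZ} without the minus signs and for $\psi$ compactly supported in $\cO$. Such test functions do not see the boundary conditions, without which uniqueness fails.
\end{Rem}

We now fix $T>0$. Constants $C$ may depend on $T$, the coefficients and the initial data, but never on $t\le T$ or on the noise path. We use the following standard facts.

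\medskip\noindent{\bf (F1)} One has $\|f\|_4^2\le C\|f\|_2\|f\|_{H^1}$, and hence $\|u\|_{4,t}\le C\|u\|_{E_t}$. Since $\cO$ is convex, $\|D^2w\|_2\le\|\Delta w\|_2$ for $w\in H^2$ with $\partial_\eta w=0$ \cite[Chapter 3]{Grisvard}.

\medskip\noindent{\bf (F2)} The semigroup $e^{t\Delta}$ is strongly continuous on $C^0(\bar\cO)$ and on $W^{1,q}$. For $1\le p\le r\le\infty$ and $0<t\le T$, by \cite[Lemma 1.3]{W10} and duality,
\[
\|e^{t\Delta}f\|_r\le Ct^{-(\frac1p-\frac1r)}\|f\|_p,\qquad
\|\nabla e^{t\Delta}f\|_r+\|e^{t\Delta}\nabla\cdot F\|_r\le Ct^{-\frac12-(\frac1p-\frac1r)}(\|f\|_p+\|F\|_p).
\]
For $1<p\le2$ and $0\le\beta\le1$, the spectral theorem and the embedding $D(A^{\frac1p-\frac12})\subset L^{p/(p-1)}$ give
\[
\|A^\beta e^{-tA}\cP f\|_2\le Ct^{-\beta-(\frac1p-\frac12)}\|f\|_p .
\]

\medskip\noindent{\bf (F3)} (Hardy--Littlewood--Sobolev.) Convolution with $t^{-\gamma}$ maps $L^p(0,T)$ to $L^r(0,T)$ when $1<p<r<\infty$ and $\frac1p-\frac1r=1-\gamma$.

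\medskip\noindent{\bf (F4)} (See \cite{Temam,PR}.) If $c_0\in H^1$ and $f\in L^2(Q_T)$, then $c=e^{t\mu\Delta}c_0+\cG f$ satisfies
\begin{equation}\label{class}
c\in L^2(0,T;H^2),\qquad \partial_tc\in L^2(Q_T),\qquad \partial_\eta c=0 .
\end{equation}
Any $c$ satisfying \eqref{class} lies in $C([0,T];H^1)$ and obeys $\frac{d}{dt}\|\nabla c\|_2^2=-2\io\partial_tc\,\Delta c$. By (F1) it has $\nabla c\in L^4(Q_T)$.

If $u_0\in H$ and $f\in L^2(0,T;V^*)$, then $e^{-t\nu A}u_0+\cS f$ lies in $E_T$ and satisfies the energy identity. If $\Sigma$ is progressively measurable and a.s.\ in $L^2(0,T;\cL^2_\beta)$, then a.s.\ $\cW\Sigma\in C([0,T];D(A^\beta))\cap L^2(0,T;D(A^{\beta+\frac12}))$. For stopping times $\tau\le T$,
\begin{equation}\label{conv}
\E\|\cW\Sigma\|_{E_\tau}^2\le C\,\E\int_0^\tau\|\Sigma\|_{\cL^2_0}^2\,ds .
\end{equation}
It\^o's formula for $\|u\|_2^2$ holds for the sum $u=e^{-t\nu A}u_0+\cS f+\cW\Sigma$ when $f$ is adapted.

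\medskip
Combining (F2) with (F3) for $\gamma=\frac34$ and $\gamma=\frac12$, we get, for $1<p<r<\infty$ with $\frac1p-\frac1r=\frac14$,
\begin{equation}\label{heat}
\|\cD F\|_{r,t}\le C\|F\|_{p,t},\qquad \|\nabla\cG f\|_{r,t}\le C\|f\|_{p,t},\qquad \|\cG f\|_{8,t}\le C\|f\|_{8/5,t}.
\end{equation}
The energy identity and (F1) give, for $F,f\in L^2(Q_t)$,
\begin{equation}\label{stokes}
\|\cS(\cP\nabla\cdot F+\cP f)\|_{E_t}\le C\big(\|F\|_{2,t}+\|f\|_{4/3,t}\big).
\end{equation}

Two lemmas on linear equations complete the preparations.

\begin{lemma}\label{volterra}
Let $K(t,s)$ be a strongly measurable family of operators on a Banach space $Y$, with $\|K(t,s)\|\le(t-s)^{-3/4}a(s)$ and $a\in L^4(0,T)$. Put $Kf(t)=\int_0^tK(t,s)f(s)\,ds$. Then $1-K$ is boundedly invertible on $L^p(0,T;Y)$ for every $p\in(\frac43,\infty)$.
\end{lemma}
\begin{proof}
By H\"older's inequality and (F3), the map $f\mapsto K(1_If)$ has norm at most $C_p\|a\|_{L^4(I)}$. Cut $(0,T)$ into finitely many intervals $I$ on which this number is at most $\frac12$. Then $K$ is block lower triangular, with diagonal blocks of norm at most $\frac12$.
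\end{proof}

\begin{lemma}\label{density}
Let $n_0$ be as in \eqref{data} and let $b\in L^4(Q_T)$ be any vector field. The equation $n=e^{t\delta\Delta}n_0-\cD(nb)$ has a unique solution in $L^{8/5}(Q_T)$. It satisfies $n\ge0$, $\io n(t)=\io n_0$ and $\nabla\sqrt n\in L^2(Q_T)$. Moreover, for a.e.\ $t$,
\begin{gather}
\|n\|_2^2+\|\nabla n\|_{4/3}^{4/3}\le C\big(1+\|\nabla\sqrt n\|_2^2\big),\label{GN}\\
\io n(t)\ln n(t)+4\delta\int_0^t\|\nabla\sqrt n\|_2^2\,ds\le\io n_0\ln n_0+\int_0^t\!\!\io b\cdot\nabla n .\label{nlogn}
\end{gather}
\end{lemma}
\begin{proof}
By (F2), $\|e^{t\delta\Delta}n_0\|_{8/5,T}\le C\|n_0\|_1$, and Lemma \ref{volterra} applies with $Y=L^{8/5}$, $p=\frac85$ and $a=C\|b\|_4$. This gives existence and uniqueness. For any nonnegative function of given mass, \eqref{GN} follows from (F1) applied to $\sqrt n$ and from $\|\nabla n\|_{4/3}\le2\|n\|_2^{1/2}\|\nabla\sqrt n\|_2$.

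We may assume $n_0\not\equiv0$. Choose $b_j\in C_c^\infty(Q_T)$ with $b_j\to b$ in $L^4(Q_T)$. Let $n_j$ be the classical solution with drift $b_j$ and initial value $e^{\Delta/j}n_0$. It is positive and has the mass of $n_0$. Testing with $\ln n_j$, and applying Jensen's inequality to the initial term, gives \eqref{nlogn} for $(n_j,b_j)$. By \eqref{GN} and Young's inequality,
\[
\io b_j\cdot\nabla n_j\le2\delta\|\nabla\sqrt{n_j}\|_2^2+C(1+\|b_j\|_4^4).
\]
So $\nabla\sqrt{n_j}$ and $n_j$ are bounded in $L^2(Q_T)$, and $\nabla n_j$ is bounded in $L^{4/3}(Q_T)$. Next,
\[
(n_j-n)+\cD\big((n_j-n)b\big)=e^{t\delta\Delta}(e^{\Delta/j}n_0-n_0)-\cD\big(n_j(b_j-b)\big).
\]
The right side tends to $0$ in $L^{8/5}(Q_T)$ by \eqref{heat}. Hence $n_j\to n$ in that space by Lemma \ref{volterra}. It follows that $\nabla\sqrt{n_j}\rightharpoonup\nabla\sqrt n$ in $L^2(Q_T)$ and $\nabla n_j\rightharpoonup\nabla n$ in $L^{4/3}(Q_T)$. Now \eqref{nlogn} passes to the limit by Fatou's lemma and weak lower semicontinuity.
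\end{proof}

The integrals of $n(t)$ against Neumann eigenfunctions are continuous in $t$, and \eqref{nlogn} keeps $n(t)$ in a weakly compact subset of $L^1$. So $n$ has a representative that is weakly continuous in $L^1$, and we always use it.

\section{The System with a Prescribed Noise Path}

In this section we assume {\bf (H.1)}, {\bf (H.2)} and \eqref{data}, and solve \eqref{mild} for a \emph{given} $z\in E_T$. Fix $M>\|c_0\|_\infty$, and redefine $\chi$ and $k$ to be constant on $(-\infty,0]$ and on $[M,\infty)$. They are then bounded and Lipschitz. Lemma \ref{maxp} will show that this change is harmless.

\subsection{Existence of Local Solutions}

For $X=(n,c,u)$ with $u(t)\in H$, and an interval $I$, define a strong and a weak norm by
\begin{align*}
\|X\|_I&=\|n\|_{2,I}+\lambda\big(\|c\|_{8,I}+\|\nabla c\|_{4,I}+\|u\|_{4,I}\big),\\
|X|_I&=\|n\|_{8/5,I}+\lambda\big(\|c\|_{8,I}+\|\nabla c\|_{8/3,I}+\|u\|_{4,I}\big).
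\end{align*}
The constant $\lambda>0$ is chosen in the next lemma. Let $\cX(I)$ be the space where $\|X\|_I<\infty$. By Fatou's lemma, its closed balls are complete for $|\cdot|_I$.

Write \eqref{mild} as $X=X^0+\Phi(X)$, where
\[
X^0=(e^{t\delta\Delta}n_0,\ e^{t\mu\Delta}c_0,\ e^{-t\nu A}u_0+z).
\]
By Lemma \ref{density} with $b=0$ and by (F4), $X^0\in\cX(0,T)$. A \emph{solution on $(0,t)$} means a solution in $\cX(0,t)$; the third equation and (F4) then give $u\in E_t$. The map $\Phi$ is causal, that is, $\Phi(X)$ on $(0,t)$ depends only on $X$ on $(0,t)$. Since the nonlinearities act pointwise in time and vanish at $X=0$, we also have
\begin{equation}\label{add}
\Phi(X+X')=\Phi(X)+\Phi(X')\quad\text{if $X$ and $X'$ live on disjoint time intervals.}
\end{equation}

\begin{lemma}\label{key}
There are $\lambda,C_0>0$ such that, with $\kappa(\rho)=\frac14+C_0(\rho+\rho^2)$ and $I=(0,t)$,
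\[
\|\Phi(X)\|_I\le\kappa(\rho)\|X\|_I,\qquad |\Phi(X)-\Phi(X')|_I\le\kappa(\rho)|X-X'|_I
\]
whenever $\|X\|_I,\|X'\|_I\le\rho$.
\end{lemma}
\begin{proof}
In this proof all norms are taken over $Q_t$, and a bar denotes the difference between a quantity for $X$ and the same quantity for $X'$. Put $f=u\cdot\nabla c+k(c)n$. By \eqref{heat}, \eqref{stokes} and H\"older's inequality,
\begin{align*}
\|\Phi_1\|_2&\le C\|nb\|_{4/3}\le C\|n\|_2\big(\|u\|_4+\|\nabla c\|_4\big),\\
\|\Phi_2\|_8+\|\nabla\Phi_2\|_4&\le C\|f\|_2\le C\big(\|u\|_4\|\nabla c\|_4+\|n\|_2\big),\\
\|\Phi_3\|_{E_t}&\le C\big(\|u\|_4^2+\|n\|_2\big).
\end{align*}
For differences, first note that $\|\bar b\|_{8/3}\le C(\|\bar u\|_4+\|\nabla\bar c\|_{8/3}+\|\bar c\|_8\|\nabla c\|_4)$. The same inequalities then give
\begin{align}
\|\bar\Phi_1\|_{8/5}&\le C\|\bar nb+n'\bar b\|_{8/7}\le C\big(\|\bar n\|_{8/5}\|b\|_4+\|n'\|_2\|\bar b\|_{8/3}\big),\nonumber\\
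\|\bar\Phi_2\|_8+\|\nabla\bar\Phi_2\|_{8/3}&\le C\|\bar f\|_{8/5}\nonumber\\
&\le C\big(\|\bar u\|_4\|\nabla c\|_4+\|u'\|_4\|\nabla\bar c\|_{8/3}+\|\bar c\|_8\|n\|_2+\|\bar n\|_{8/5}\big),\nonumber\\
\|\bar\Phi_3\|_{E_t}&\le C\big((\|u\|_4+\|u'\|_4)\|\bar u\|_4+\|\bar n\|_{8/5}\big).\label{phi3}
\end{align}
The only terms without an extra factor of order $\rho$ or $\rho^2$ are the last ones in the bounds for $\Phi_2,\Phi_3,\bar\Phi_2,\bar\Phi_3$. They enter the norms with the weight $\lambda$. For small $\lambda$ they contribute at most $\frac14\|n\|_2$ and $\frac14\|\bar n\|_{8/5}$, respectively.
\end{proof}

Fix $\rho_0>0$ with $\kappa(\rho_0)\le\frac12$.

\begin{lemma}\label{extend}
Let $0\le t_0<T$. Every solution on $(0,t_0)$ extends to a solution on a longer interval. For $t_0=0$ this means that a local solution exists.
\end{lemma}
\begin{proof}
Extend the solution $X$ by zero, and put $X^1=X^0+\Phi(X)\in\cX(0,T)$. Choose $I=(t_0,t_1)$ so short that $\|X^1\|_I\le\rho_0/2$. By Lemma \ref{key}, the map $X'\mapsto1_I(X^1+\Phi(X'))$ sends the ball $\{\|X'\|_I\le\rho_0\}$ into itself and is a contraction for $|\cdot|_I$. If $X'$ is its fixed point, then $X+X'$ is a solution on $(0,t_1)$ by \eqref{add} and causality.
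\end{proof}

\subsection{Uniqueness of Local Solutions}

\begin{lemma}\label{stable}
Let $X,X'$ be solutions on $(0,t)$ for the paths $z,z'$, and suppose that $\|X\|_{(0,t)},\|X'\|_{(0,t)}\le R$. Then
\begin{equation}\label{lip}
|X-X'|_{(0,t)}+\|u-u'\|_{E_t}\le C_R\|z-z'\|_{E_t}.
\end{equation}
In particular, there is at most one solution for each $z$.
\end{lemma}
\begin{proof}
Choose $0=t_0<\dots<t_N=t$ so that $X$ and $X'$ have strong norm at most $\rho_0$ on each $(t_j,t_{j+1})$. Since all exponents in the norm are finite, $N$ can be bounded in terms of $R$. Let $d_j=|X-X'|_{(0,t_j)}$. Split $X$ and $X'$ at $t_j$, and apply \eqref{add} and Lemma \ref{key} to the two pieces. This gives
\[
d_{j+1}\le C\|z-z'\|_{E_t}+\kappa(R)\,d_j+\tfrac12d_{j+1},\qquad d_0=0 .
\]
Hence $d_N\le C_R\|z-z'\|_{E_t}$. The bound on $u-u'$ now follows from \eqref{phi3}.
\end{proof}

\subsection{Entropy Function}

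\begin{lemma}\label{maxp}
A solution on $(0,t)$ has the regularity in Definition \ref{defweak}(1). It satisfies $n\ge0$, \eqref{class} and $0\le c\le M$. These conclusions also hold for any solution in $\cX(0,t)$ of \eqref{mild} with the original coefficients and with $c\ge0$ bounded.
\end{lemma}
\begin{proof}
In both cases $b\in L^4(Q_t)$ and $u\cdot\nabla c+k(c)n\in L^2(Q_t)$, so Lemma \ref{density} and (F4) apply. Test the equation for $c$ with $(c-M)_+$ and with $\min(c,0)$. The transport term vanishes. The term $k(c)n$ is nonnegative, and it is zero where $c\le0$. So the $L^2$ norms of both test functions are nonincreasing, and they start from zero.
\end{proof}

The next proposition is the only place where {\bf (H.2)} is used.

\begin{proposition}\label{entropy}
Every solution on $(0,t)$ satisfies
\begin{gather}
\|n\|_{2,t}^2+\|\nabla c\|_{4,t}^4\le C\big(1+\|u\|_{4,t}^4\big),\label{ent1}\\
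\int_0^t\|n\|_{8/7}^2\,ds\le C\big(1+\|u\|_{4,t}\big).\label{ent2}
\end{gather}
\end{proposition}
\begin{proof}
Set
\[
\varepsilon=\delta\min_{[0,M]}\frac{g'}{\chi}>0,\qquad h=\sqrt{g+\varepsilon},\qquad w=\int_0^c\frac{dr}{h(r)} .
\]
Below, $\chi,k,g,h$ and their derivatives are evaluated at $c$. The function $h$ is $C^2$ and positive on $[0,M]$, and $\nabla c\in L^4(Q_t)$. Therefore $w$ is bounded and satisfies \eqref{class}. We have $\nabla c=h\nabla w$ and
\[
\partial_tw+u\cdot\nabla w=\mu\Delta w+\mu h'|\nabla w|^2-\frac kh\,n ,
\]
with every term in $L^2(Q_t)$. Multiply by $-\Delta w$ and write $J=\io h'|\nabla w|^2\Delta w$. Then
\begin{equation}\label{weq}
\frac12\frac{d}{dt}\|\nabla w\|_2^2+\mu\|\Delta w\|_2^2+\mu J=\io(u\cdot\nabla w)\Delta w+\io\frac kh\,n\Delta w .
\end{equation}
Each of the next three steps uses Green's formula $\io\varphi\Delta w=-\io\nabla\varphi\cdot\nabla w$ at almost every time. It is valid for $\varphi\in W^{1,4/3}$, because $W^{1,4/3}\subset L^2$ and $\nabla w\in L^4$.

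\medskip\noindent\emph{Step 1: chemotaxis against consumption.}
We have $\io u\cdot\nabla n=0$ and $\chi h^2-k=\varepsilon\chi$. So the last terms in \eqref{nlogn} and \eqref{weq} add up to
\[
\io b\cdot\nabla n+\io\frac kh\,n\Delta w=\io\frac{\varepsilon\chi}{h}\nabla n\cdot\nabla w-\io h\Big(\frac kh\Big)'n|\nabla w|^2 .
\]
From $2\chi k'=(\chi k)'+\chi^2g'$ and {\bf (H.2)} we get $k'\ge\chi g'/2$. Hence, by the choice of $\varepsilon$,
\[
h\Big(\frac kh\Big)'=k'-\frac{\chi gg'}{2h^2}\ge\frac{\varepsilon\chi g'}{2h^2}\ge\frac{\varepsilon^2\chi^2}{2\delta h^2}.
\]
Since $\nabla n=2\sqrt n\,\nabla\sqrt n$, Young's inequality shows that the sum is at most $2\delta\|\nabla\sqrt n\|_2^2$.

\medskip\noindent\emph{Step 2: diffusion.}
The concavity of $h^2$ means that $-hh''\ge(h')^2$. Green's formula therefore gives
\[
J\ge\io\big[(h')^2|\nabla w|^4-2h'D^2w(\nabla w,\nabla w)\big].
\]
Add $2J$ to both sides. In the plane, $|\nabla w|^2\Delta w-D^2w(\nabla w,\nabla w)=D^2w(\nabla^\perp w,\nabla^\perp w)$. So, using (F1) in the last inequality,
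\[
3J\ge\io\big[(h')^2|\nabla w|^4-2|h'|\,|\nabla w|^2|D^2w|\big]\ge-\|D^2w\|_2^2\ge-\|\Delta w\|_2^2 .
\]

\medskip\noindent\emph{Step 3: transport.}
Green's formula with $\varphi=w|\nabla w|^2$, together with (F1), gives
\begin{equation}\label{w4}
\|\nabla w\|_4^2\le3\|w\|_\infty\|\Delta w\|_2 .
\end{equation}
Thus $\io(u\cdot\nabla w)\Delta w\le C\|u\|_4\|\Delta w\|_2^{3/2}\le\frac\mu3\|\Delta w\|_2^2+C\|u\|_4^4$.

\medskip
Now integrate \eqref{weq} in time, add \eqref{nlogn}, and use the three steps and the bound $n\ln n\ge-1$. The result is
\[
\int_0^t\Big(2\delta\|\nabla\sqrt n\|_2^2+\frac\mu3\|\Delta w\|_2^2\Big)ds\le C\big(1+\|u\|_{4,t}^4\big).
\]
By \eqref{GN} and \eqref{w4}, this implies \eqref{ent1}. Finally, $\|n\|_{8/7}\le\|n_0\|_1^{3/4}\|n\|_2^{1/4}$. So the left side of \eqref{ent2} is at most $C\|n\|_{2,t}^{1/2}$, and \eqref{ent2} follows from \eqref{ent1}.
\end{proof}

\subsection{Global Existence}

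\begin{proposition}\label{global}
For each $z\in E_T$ there is a unique solution $X[z]=(n[z],c[z],u[z])$ on $(0,T)$. Its restriction to $(0,t)$ depends only on $z|_{[0,t]}$. If $\|z\|_{E_t},\|z'\|_{E_t}\le R$, then $\|u[z]\|_{E_t}\le C_R$, and \eqref{lip} holds for $X[z]$ and $X[z']$.
\end{proposition}
\begin{proof}
Let $X$ be a solution on $(0,t)$, with $\|z\|_{E_t}\le R$, and put $v=u-z$. Since $\io(u\cdot\nabla v)\cdot v=0$ and $V\subset L^8$, the energy identity gives
\begin{align*}
\frac12\frac{d}{dt}\|v\|_2^2+\nu\|\nabla v\|_2^2&=\io(u\cdot\nabla v)\cdot z-\io n\nabla\phi\cdot v\\
&\le\big(\|v\|_4\|z\|_4+\|z\|_4^2+C\|n\|_{8/7}\big)\|\nabla v\|_2\\
&\le\frac\nu2\|\nabla v\|_2^2+C\|z\|_4^4\big(1+\|v\|_2^2\big)+C\|n\|_{8/7}^2 .
\end{align*}
By Gronwall's lemma and \eqref{ent2}, $\|v\|_{E_t}^2\le C_R(1+\|v\|_{E_t})$. Hence $\|u\|_{E_t}\le C_R$. Then \eqref{ent1} and $0\le c\le M$ give $\|X\|_{(0,t)}\le C_R$.

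Let $t_0\le T$ be the supremum of the times up to which a solution exists. The solutions on $(0,t)$, $t<t_0$, are consistent by Lemma \ref{stable}. By the bound just proved, they define a solution on $(0,t_0)$. Lemma \ref{extend} forces $t_0=T$. The remaining claims follow from the same bound and Lemma \ref{stable}.
\end{proof}

\section{Existence and Uniqueness of Weak Solutions}

We now assume {\bf (H.3)} as well. Call a process $z$ \emph{admissible} if it is adapted and has paths in $E_T$. For such $z$, the restriction of $X[z]$ to $(0,t)$ is a continuous function of $z|_{[0,t]}$, and so is $\mathcal F_t$-measurable. The paths of $X[z]$ are weakly continuous in $L^1\times H^1\times H$. Hence $X[z]$ is progressively measurable.

\begin{lemma}\label{reduce}
The weak solutions on $[0,T]$ are exactly the processes $X[z]$ for which $z$ is admissible and
\begin{equation}\label{zeq}
z=\cW\sigma(u[z]).
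\end{equation}
\end{lemma}
\begin{proof}
Let $X$ be a weak solution and put $z=\cW\sigma(u)$, which is admissible. By Definition \ref{defweak}(1) and (F1), $X\in\cX(0,T)$ a.s. Testing (2) and (3) with eigenfunctions of the Neumann Laplacian and of $A$ gives \eqref{mild} with the original coefficients. By Lemma \ref{maxp}, $c\le M$. So $X=X[z]$, and \eqref{zeq} holds.

Conversely, let $z$ solve \eqref{zeq}. By Lemma \ref{maxp}, $X[z]$ satisfies (1), and it solves \eqref{mild} with the original coefficients. Each line of \eqref{mild} is the variation of constants formula for a linear equation. The weak forms of these equations are (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmweak}]
Since $T$ is arbitrary, it suffices to show that \eqref{zeq} has exactly one admissible solution.

\medskip\noindent\emph{Step 1: uniqueness.}
Let $z,z'$ be admissible and satisfy \eqref{zeq} up to a stopping time $\tau\le T$. Let $\tau'$ be the minimum of $\tau$ and the first time at which $\|z\|_{E_t}$ or $\|z'\|_{E_t}$ reaches $R$. By \eqref{conv}, {\bf (H.3)} and Proposition \ref{global},
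\[
\E\|z-z'\|_{E_{t\wedge\tau'}}^2\le C_R\int_0^t\E\|z-z'\|_{E_{s\wedge\tau'}}^2\,ds .
\]
Gronwall's lemma gives $z=z'$ on $[0,\tau']$. Letting $R\to\infty$, we get $z=z'$ on $[0,\tau]$.

\medskip\noindent\emph{Step 2: a truncated equation.}
For $R\in\mathbb N$, let $\theta_R$ equal $1$ on $[0,R]$, equal $0$ on $[R+1,\infty)$, and be affine in between. Put
\[
\Sigma_R[z](t)=\theta_R(\|z\|_{E_t})\,\sigma(u[z](t)).
\]
Proposition \ref{global} gives, for all $z,z'\in E_T$,
\[
\|\Sigma_R[z](t)\|_{\cL^2_0}\le C_R,\qquad \|\Sigma_R[z](t)-\Sigma_R[z'](t)\|_{\cL^2_0}\le C_R\|z-z'\|_{E_t}.
\]
For the second bound, assume $\|z\|_{E_t}\le\|z'\|_{E_t}$ and write the difference as $(\theta-\theta')\sigma(u)+\theta'(\sigma(u)-\sigma(u'))$, with $\theta,\theta'$ the two values of the cut-off. The first term vanishes unless $\|z\|_{E_t}\le R+1$. The second vanishes unless both norms are at most $R+1$.

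By \eqref{conv}, the map $\Gamma z=\cW\Sigma_R[z]$ acts on the adapted elements of $L^2(\Omega;E_T)$ and satisfies
\[
\E\|\Gamma z-\Gamma z'\|_{E_t}^2\le C_R\int_0^t\E\|z-z'\|_{E_s}^2\,ds .
\]
So some power of $\Gamma$ is a contraction, and $\Gamma$ has a fixed point $z_R$.

\medskip\noindent\emph{Step 3: a bound independent of $R$.}
Let $(n,c,u)=X[z_R]$ and $\Sigma=\Sigma_R[z_R]$, so that $\|\Sigma\|_{\cL^2_0}\le C(1+\|u\|_2)$. In It\^o's formula for $\|u\|_2^2$ the convection term vanishes. The buoyancy term is at most $\nu\|\nabla u\|_2^2+C\|n\|_{8/7}^2$. By \eqref{ent2},
\[
\|u(t)\|_2^2+\nu\int_0^t\|\nabla u\|_2^2\,ds\le C\big(1+\|u\|_{E_t}\big)+\int_0^t\|\Sigma\|_{\cL^2_0}^2\,ds+2\int_0^t\langle u,\Sigma\,dW_s\rangle .
\]
Let $\tau$ be the first time at which $\|u\|_{E_t}\ge N$, and put $y(t)=\E\|u\|_{E_{t\wedge\tau}}^2<\infty$. The Burkholder--Davis--Gundy and Young inequalities give
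\[
y(t)\le\tfrac12y(t)+C+C\int_0^ty(s)\,ds ,
\]
with $C$ independent of $N$ and $R$. Apply Gronwall's lemma and let $N\to\infty$. We obtain $\E\|u\|_{E_T}^2\le C$, and then $\E\|z_R\|_{E_T}^2\le C$ by \eqref{conv}.

\medskip\noindent\emph{Step 4: removing the cut-off.}
The process $z_R$ solves \eqref{zeq} up to the time $\tau_R=T\wedge\inf\{t:\|z_R\|_{E_t}\ge R\}$. By Step 1, $\tau_R\le\tau_{R+1}$ and $z_{R+1}=z_R$ on $[0,\tau_R]$. By Step 3, $\mathbb P(\tau_R<T)\le C/R^2$. So a.s.\ $\tau_R=T$ for all large $R$, and $z=\lim_Rz_R$ is an admissible solution of \eqref{zeq}.
\end{proof}

\section{Existence and Uniqueness of Mild/Variational Solutions}

\begin{proof}[Proof of Theorem \ref{thmmild}]
The data satisfy \eqref{data}. For a mild solution, $u\cdot\nabla c+k(c)n\in L^2(Q_T)$, so $\nabla c\in L^4(Q_T)$ by (F4). Its paths therefore lie in $\cX(0,T)$. By Lemma \ref{maxp}, it equals $X[z]$ with $z=\cW\sigma(u)$. So it is the weak solution, and uniqueness follows.

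For existence, let $(n,c,u)$ be the weak solution, which satisfies \eqref{mild} with $z=\cW\sigma(u)$. It remains to prove that its paths are continuous in $C^0(\bar\cO)\times W^{1,q}\times D(A^\alpha)$; progressive measurability in this space then follows. All statements below hold a.s., and $p\ge2$ is an arbitrary finite exponent. We read each line of \eqref{mild} as a linear equation and apply Lemma \ref{volterra}.

\medskip\noindent\emph{Step 1: integrability of $n$.}
By (F2), the operator $f\mapsto e^{(t-s)\delta\Delta}\nabla\cdot(b(s)f)$ has norm at most $C(t-s)^{-3/4}\|b(s)\|_4$ on $C^0(\bar\cO)$. So the equation for $n$ has a solution in $L^p(0,T;C^0(\bar\cO))$. By Lemma \ref{density}, this solution is $n$.

\medskip\noindent\emph{Step 2: the velocity.}
Since $u\in L^2(0,T;V)$, {\bf (H.4)} and (F4) give
\[
z\in C([0,T];V)\cap L^2(0,T;D(A)).
\]
By Step 1 and (F2), the function $e^{-t\nu A}u_0+z-\cS\cP(n\nabla\phi)$ is then bounded in $V$. Next, $\|u\cdot\nabla f\|_{4/3}\le\|u\|_4\|\nabla f\|_2$. So by (F2) the operator $f\mapsto e^{-(t-s)\nu A}\cP(u(s)\cdot\nabla f)$ has norm at most $C(t-s)^{-3/4}\|u(s)\|_4$ on $V$. Lemma \ref{volterra} gives a solution of the equation for $u$ in $L^p(0,T;V)$, and uniqueness in $L^2(0,T;V)$. Hence $u\in L^p(0,T;V)$.

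Choose $r\in(1,2)$ with $\alpha+\frac1r-\frac12<1$. Since $\|u\cdot\nabla u\|_r\le C\|u\|_V^2$, both $u\cdot\nabla u$ and $n\nabla\phi$ lie in $L^p(0,T;L^r)$ for every finite $p$. By (F2) and H\"older's inequality in time, $u-z\in C([0,T];D(A^\alpha))$. In particular $u\in L^2(0,T;D(A^\alpha))$. A second use of {\bf (H.4)} and (F4) shows that $z$, and hence $u$, lies in $C([0,T];D(A^\alpha))$. Since $\alpha>\frac12$, $u$ is bounded on $Q_T$.

\medskip\noindent\emph{Step 3: the oxygen.}
By Step 1, $e^{t\mu\Delta}c_0-\cG(k(c)n)$ is bounded in $W^{1,q}$. The operator $f\mapsto e^{(t-s)\mu\Delta}(u(s)\cdot\nabla f)$ has norm $O((t-s)^{-1/2})$ on $W^{1,q}$ and on $H^1$. Lemma \ref{volterra} gives a solution in $L^p(0,T;W^{1,q})$, and uniqueness in $L^2(0,T;H^1)$. Hence $c\in L^p(0,T;W^{1,q})$.

\medskip\noindent\emph{Step 4: continuity.}
Now $u\cdot\nabla c+k(c)n$ and $nb$ lie in $L^p(0,T;L^q)$ for every finite $p$. By (F2), the kernel of $\cG$ from $L^q$ to $W^{1,q}$ is $O(t^{-1/2})$, and the kernel of $\cD$ from $L^q$ to $C^0(\bar\cO)$ is $O(t^{-1/2-1/q})$. Both exponents exceed $-1$, because $q>2$. H\"older's inequality in time gives $c\in C([0,T];W^{1,q})$ and $n\in C([0,T];C^0(\bar\cO))$.
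\end{proof}

\end{document}
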